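\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\e}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\Bi}{\operatorname{Bi}}
\newcommand{\diag}{\operatorname{diag}}

\begin{document}

\title[Exact quantization above a crossing]{An exact quantization rule for resonances above an energy-level crossing}
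\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider two coupled one-dimensional semiclassical Schr\"odinger operators, one bonding and one anti-bonding, at energies above a transversal crossing of their potentials. We prove an exact quantization rule for the resonances. It holds in an $h$-independent complex disc, uniformly for all coupling constants up to an $h$-independent size, and its ingredients have complete expansions in $h$. For the coupling of size $h$ studied by Fujii\'e, Martinez and Watanabe, it replaces the additive remainder in the formula for the widths by a relative error $\cO(h)$. It also shows that the widths can vanish exactly, which produces embedded eigenvalues, and it gives the exponentially small widths of the adiabatic regime.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the resonances of a $2\times2$ system of semiclassical Schr\"odinger operators on the line, of the kind that describes the predissociation of a diatomic molecule in the Born--Oppenheimer approximation. The first potential has a well, the second one lets the particle escape, and they cross below the energy under consideration. An interaction of size $\e$ then turns the eigenvalues of the well into resonances.

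For $\e=h$, Fujii\'e, Martinez and Watanabe \cite{FMW3} proved that the resonances at distance $\cO(h)$ from the real axis satisfy
\be\label{old}
\re E_k=e_k+\cO(h^2),\qquad \im E_k=-C(e_k)h^2+\cO(h^{7/3}),
\ee
where the $e_k$ are the Bohr--Sommerfeld energies of the well and $C$ is explicit. Energies near the crossing and below it had been treated in \cite{FMW1,FMW2} and \cite{As}.

Later, Assal, Fujii\'e and Higuchi \cite{AFH1,AFH2} allowed tangential crossings, and Louatron \cite{Lo} allowed the interaction to vanish at the crossing. These works give one term of the width and an additive remainder, which in the situation of \cite{FMW3} is still $\cO(h^{7/3})$. But $C$ oscillates on the scale $h$ and has many zeros. Near them, \eqref{old} is only an upper bound, and it does not tell whether the molecule dissociates at all.

Here we keep the assumptions of \cite{FMW3}, and we let $\e$ vary freely in a fixed interval $(0,\e_0]$. We prove that the resonances in a fixed complex disc are exactly the roots of
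\be\label{rule}
1+e^{-2\pi\nu}e^{2i\Theta_A}+(1-e^{-2\pi\nu})e^{2i\Theta_B}=0,
\ee
where $\nu,\Theta_A,\Theta_B$ are holomorphic in $E$, real on the real axis, and known to all orders in $h$. For $\e=h$, this gives a formula for the widths with a purely multiplicative error, and the real parts up to $\cO(h^3)$. Under a mild condition on the actions, some $E_k$ is exactly real for a sequence of values of $h$ tending to $0$. We also find the resonances that lie below the strip considered in \cite{FMW3}. For $\e^2\gg h$ the widths are exponentially small in $\e^2/h$, and we obtain them with a multiplicative error too.

At leading order, \eqref{rule} is not new in molecular physics. It goes back to the formal semiclassical theory of Bandrauk and Child \cite{BaCh,Ch}, which also predicts ``zero-width resonances'' (see, e.g., \cite{Le}). We know of no earlier proof of that prediction. On the mathematical side, the closest uniform result is due to Colin de Verdi\`ere \cite{CdV}, after \cite{CLP}. He uses the Landau--Zener normal form with a parameter to attach phases with complete expansions to the cycles of the characteristic set, and obtains scattering matrices and quantization rules modulo $\cO(h^\infty)$. The use of that normal form, and the regularization of the action in \eqref{periods} below, are taken from there. However, a rule valid modulo $\cO(h^\infty)$ can detect neither a vanishing width nor an exponentially small one.

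Our proof uses ordinary differential equations only. On three intervals we reduce the system to Airy and Landau--Zener models, as in the classical method of comparison equations \cite{Wa}. The remainders are made exponentially small by stopping an iteration after about $1/h$ steps, an idea that comes from averaging and adiabatic theory \cite{Nei,Nen}. Then the conservation of the flux and the reality of the coefficients allow us to absorb all the remainders into $\nu,\Theta_A,\Theta_B$.

Let us also mention that Higuchi \cite{Hi} found resonances of width $h\log(1/h)$ created by the crossing of two non-trapping trajectories. Those of Theorem \ref{thdeep} are of a similar nature, but their existence depends on the sign of a difference of two periods.

The results are stated in Section 2. Section 3 contains the first order system and its behaviour at infinity, and Section 4 the normal forms. In Section 5 we construct solutions near the turning points and near the crossing. In Section 6 we connect them and prove \eqref{rule}. The asymptotics of the resonances are deduced in Section 7.

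\section{Assumptions and results}

With $D_x=-i\,d/dx$ and $P_j=h^2D_x^2+V_j(x)$, let
\be\label{op}
P_\e=\begin{pmatrix}P_1&\e W\\ \e W^*&P_2\end{pmatrix},\qquad W=r_0(x)+ir_1(x)hD_x .
\ee
The operator of \cite{FMW3} corresponds to $\e=h$. We fix $E_0>0$ and make the five assumptions of that paper.

\smallskip
{\bf Assumption (A1)} $V_1$ and $V_2$ are real on $\R$ and holomorphic in ${\mathcal S}=\{|\im x|<\delta_*(1+|\re x|^2)^{1/2}\}$ for some $\delta_*>0$.

\smallskip
{\bf Assumption (A2)} Each $V_j$ has limits $V_j^\pm$ as $\re x\to\pm\infty$ in ${\mathcal S}$, and $V_2^+<E_0<\min(V_1^-,V_2^-,V_1^+)$.

\smallskip
{\bf Assumption (A3)} For some $a<b<0<c$, the real zeros of $V_1-E_0$ are $a$ and $c$, the only real zero of $V_2-E_0$ is $b$, and these zeros are simple.

\smallskip
{\bf Assumption (A4)} The only real point where $V_1=V_2\le E_0$ is $0$. Moreover $V_1(0)=V_2(0)=0$ and $V_2'(0)<0<V_1'(0)$.

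\smallskip
{\bf Assumption (A5)} $r_0$ and $r_1$ are real on $\R$, bounded and holomorphic in ${\mathcal S}$, and $(r_0(0),r_1(0))\ne(0,0)$.

\smallskip
Resonances are defined by complex distortion. We fix a small $\theta>0$. Then $E$ close to $E_0$ belongs to ${\rm Res}(P_\e)$ if $P_\e u=Eu$ has a solution $u\neq0$ that is square integrable on $\R_-$ and on $e^{i\theta}\R_+$.

Let $a(E),b(E),c(E)$ be the turning points close to $a,b,c$. We put $p_j=\sqrt{E-V_j}$, $\gamma=V_1'(0)-V_2'(0)$, and
$$
\cA(E)=\int_{a(E)}^{c(E)}p_1\,dx,\qquad \cB(E)=\int_{b(E)}^0p_2\,dx+\int_0^{c(E)}p_1\,dx,
$$
$$
q(E)=\frac{r_0(0)^2+r_1(0)^2E}{2\gamma\sqrt E},\qquad \beta(E)=\arg\big(r_0(0)+ir_1(0)\sqrt E\big).
$$
These four functions are extended holomorphically from real $E$, and $\cA',\cB',q$ are positive at $E_0$. Likewise, $\arg\Gamma(1+i\nu)$ stands for the holomorphic function $\frac1{2i}(\log\Gamma(1+i\nu)-\log\Gamma(1-i\nu))$ on $\re\nu>0$. The characteristic polynomial is
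$$
\Delta(x,\xi)=(\xi^2+V_1-E)(\xi^2+V_2-E)-\e^2(r_0^2+r_1^2\xi^2),
$$
and $a_\e,b_\e,c_\e$ denote the zeros of $\Delta(x,0)$ close to $a,b,c$.

\begin{theorem}\label{main}
Assume (A1)--(A5). There exist $\delta_0,\e_0,h_0>0$ and continuous functions $A,B,Q$ of $(E,\e,h)\in\cD\times(0,\e_0]\times(0,h_0]$, where $\cD=\{|E-E_0|<4\delta_0\}$, that are holomorphic in $E$, real for real $E$, and have the following properties.

{\rm (i)} They have uniform expansions $A\sim\sum_{j\ge0}h^jA_j$, $B\sim\sum_{j\ge0} h^jB_j$, $Q\sim\sum_{j\ge0} h^jQ_j$, with coefficients holomorphic in $(E,\e^2)$ on a fixed neighbourhood of $(E_0,0)$, and
$$
A=\cA+\cO(\e^2+h^2),\qquad B=\cB+\cO(\e^2+h^2),\qquad Q=q+\cO(\e^2+h).
$$

{\rm (ii)} A point $E\in\cD$ is a resonance of $P_\e$ if and only if it satisfies \eqref{rule} with
\be\label{phases}
\nu=\frac{\e^2Q}h,\quad \Theta_A=\frac Ah,\quad \Theta_B=\frac Bh+\beta-\frac\pi4+\nu\log h+\arg\Gamma(1+i\nu).
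\ee

{\rm (iii)} For real $E$, and with $n_0=\e^2Q_0$,
\be\label{periods}
A_0+i\pi n_0=\int_{a_\e}^{c_\e}\xi_1\,dx,\qquad B_0+n_0\log n_0-n_0=\int_{b_\e}^{c_\e}\xi_-\,dx .
\ee
In the first integral, the path avoids $0$ by a small fixed upper half-circle, and $\xi_1$ is the root of $\Delta(x,\cdot)$ with $\xi_1^2=E-V_1+\cO(\e^2)$ and $\re\xi_1\ge0$. In the second one, the path is real and $\xi_-$ is the smallest positive root.
\end{theorem}

When $\e^2/h$ is small or large, one term of \eqref{rule} is a perturbation and the roots can be computed. We set
$$
(\Theta,\widetilde\Theta,\tau)=\begin{cases}(\Theta_A,\ \Theta_B,\ e^{2\pi\nu}-1)&\text{if }\e^2\le h,\\ (\Theta_B,\ \Theta_A,\ (e^{2\pi\nu}-1)^{-1})&\text{if }\e^2>h.\end{cases}
$$
Let $s_k$ be the solution of $\Theta(s)=(k+\frac12)\pi$ in $[E_0-2\delta_0,E_0+2\delta_0]$, for those $k\in\Z$ for which there is one. Let $\tau_k=\tau(s_k)$, $\vartheta_k=\widetilde\Theta(s_k)$, and
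$$
\cD_h(\delta_0,C_0)=[E_0-\delta_0,E_0+\delta_0]-i[0,C_0h].
$$
In the following statements, $\delta_0,\e_0$ and $h$ are small enough.

\begin{theorem}\label{thwidth}
For every $C_0>0$ there is $C_1>1$ such that, if $\e\in(0,\e_0]$ and either $\e^2\le h/C_1$ or $\e^2\ge C_1h$, then
$$
{\rm Res}(P_\e)\cap\cD_h(\delta_0,C_0)=\{E_k\}_k\cap\cD_h(\delta_0,C_0),
$$
where the $E_k$ are resonances that satisfy, uniformly in $k,\e,h$,
\begin{align}
\re E_k&=s_k+\frac{\tau_k}{2\Theta'(s_k)}\sin2\vartheta_k+\cO(h\tau_k^2),\label{reE}\\
\im E_k&=-\frac{\tau_k}{\Theta'(s_k)}\cos^2\vartheta_k\,\big(1+\cO(\tau_k)\big).\label{imE}
\end{align}
\end{theorem}

\begin{corollary}\label{cor}
Let $\e=h$, let $e_k(h)=\cA^{-1}((k+\frac12)\pi h)$, and let $\lambda_k(h)$ be the eigenvalue of $P_1$ closest to $e_k(h)$. Then, with all functions of $E$ evaluated at $e_k(h)$,
\begin{align*}
\re E_k&=\lambda_k+\frac{h^2}{\cA'}\Big(\pi q\sin2\vartheta_k-{\rm p.v.}\!\int_{a(E)}^{c(E)}\frac{r_0^2+r_1^2p_1^2}{2p_1(V_2-V_1)}\,dx\Big)+\cO(h^3),\\
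\im E_k&=-\frac{2\pi q}{\cA'}\,h^2\cos^2\vartheta_k\,\big(1+\cO(h)\big),\\
\vartheta_k&=\frac{\cB}h+\beta-\frac\pi4+q\,h\log h+\cO(h).
\end{align*}
The last remainder has a complete expansion in the $h^j$ and $h^{j+1}\log h$, $j\ge1$, with coefficients analytic in $e_k$.
\end{corollary}

\begin{remark}
The coefficient in \eqref{old} can be written $C=\frac{2\pi q}{\cA'}\cos^2(\frac\cB h+\beta-\frac\pi4)$. Expanding the cosine in Corollary \ref{cor}, we recover it together with the next term:
$$
\im E_k=-Ch^2+\frac{2\pi q^2}{\cA'}\cos\Big(\frac{2\cB}h+2\beta\Big)h^3\log\frac1h+\cO(h^3).
$$
The shift $qh\log h$ of the phase is already visible in the microlocal connection formulas of \cite[Sections 5--6]{FMW3}.
\end{remark}

\begin{remark}
For fixed $\e$, the factor in front of $\cos^2\vartheta_k$ in \eqref{imE} is of order $he^{-2\pi n_0/h}$. For $\e^2$ comparable to $h$, the three terms of \eqref{rule} have the same size near the real axis, and the rule has to be used as it stands.
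\end{remark}

The real points of $\cD$ lie in the essential spectrum of $P_\e$. This follows from Weyl's criterion, since $\Delta(x,\cdot)$ has real roots for large $x>0$ and the derivatives of the coefficients tend to $0$. The eigenvalues in the next theorem are therefore embedded.

\begin{theorem}\label{themb}
{\rm (i)} A real $E\in\cD$ is a resonance of $P_\e$ if and only if $\cos\Theta_A=\cos\Theta_B=0$. It is then an eigenvalue, with an exponentially decaying eigenfunction.

{\rm (ii)} Let $\e=h$, and let $E_-<E_+$ belong to $[E_0-\delta_0,E_0+\delta_0]$. As $k\to\infty$, there are at least
$$
k\,\Big|\frac{\cB(E_+)}{\cA(E_+)}-\frac{\cB(E_-)}{\cA(E_-)}\Big|-\cO(1)
$$
values of $h$ such that $e_k(h)\in[E_-,E_+]$ and $\im E_k=0$.

{\rm (iii)} There is $C>0$ such that, for every small $h$ and every $k$ with $|e_k(h)-E_0|\le\delta_0$, the operator $P_\e$ has an eigenvalue $e_k(h)+\cO(\e^2+h^2)$ for at least $1/(Ch)$ values of $\e\in(0,\e_0]$.
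\end{theorem}

\begin{remark}
By (ii), the operator of \cite{FMW3} has embedded eigenvalues for arbitrarily small $h$ as soon as $\cB/\cA$ is not constant. This is automatic if (A3) remains true when $E_0$ is replaced by any $E\in(0,E_0]$. Indeed, $\cB/\cA$ is then analytic and positive on $(0,E_0]$, and tends to $0$ with $E$.
\end{remark}

\begin{theorem}\label{thdeep}
Let $\e=h$ and $\cL=\cB-\cA$. Let $C_0$ be large enough, and $\cD^-=\{|E-E_0|\le\delta_0,\ \im E<-C_0h\}$. If $\cL'(E_0)<0$, there is no resonance in $\cD^-$. If $\cL'(E_0)>0$, the resonances in $\cD^-$ are the points of $\cD^-$ belonging to a family
$$
\widetilde E_m=\tilde s_m-\frac{ih}{2\cL'(\tilde s_m)}\log\frac1{2\pi hq(\tilde s_m)}+o(h),
$$
where $m\in\Z$ and $\tilde s_m\in[E_0-2\delta_0,E_0+2\delta_0]$ solves $\cL+h\beta=(m+\frac34)\pi h$.
\end{theorem}

\section{Background}

\subsection{The first order system}
Put $\tilde r=r_0-\frac h2r_1'$ and
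$$
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad K=\frac{\e r_1}2J,\qquad \mathsf V=\begin{pmatrix}V_1&\e\tilde r\\ \e\tilde r&V_2\end{pmatrix}-\frac{\e^2r_1^2}4 I.
$$
Then $P_\e=-(h\partial_x-K)^2+\mathsf V$. With $v=(h\partial_x-K)u$ and $U=(u,v)\in\C^4$, the equation $P_\e u=Eu$ becomes
\be\label{sys}
hU'=MU,\qquad M=\begin{pmatrix}K&I\\ \mathsf V-E&K\end{pmatrix}.
\ee
For $h=0$ one has $\det(M-i\xi)=\Delta(x,\xi)$. The plane with coordinates $(u_j,v_j)$ is called channel $j$. The matrix $M$ belongs to the Lie algebra $\mathfrak g$ of the bilinear symplectic form
$$
[U,\widetilde U]=\tfrac i2\,(u\cdot\tilde v-v\cdot\tilde u),
$$
so the bracket of two solutions is constant.

From now on $\e$ may be complex. For a scalar, vector or matrix function we put $f^\dagger(x,E,\e)=\overline{f(\bar x,\bar E,\bar\e)}$, without transposition, and we call $f$ \emph{real} if $f^\dagger=f$. Note that $[U,\widetilde U]^\dagger=-[U^\dagger,\widetilde U^\dagger]$. With $\Sigma=\diag(1,-1,1,-1)$, we define $f^\sharp(\e)$ as $f(-\e)$ for a scalar, $\Sigma f(-\e)$ for a vector, and $\Sigma f(-\e)\Sigma$ for a $4\times4$ matrix. We call $f$ \emph{even} or \emph{odd} if $f^\sharp=f$ or $f^\sharp=-f$. The matrix $M$ is real and even.

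A \emph{frame} is a pair of vectors $(F_1,F_2)$, with $F_1$ even and $F_2$ odd, such that $[F_1,F_2]=0$ and $[F_j,F_k^\dagger]=\delta_{jk}$. Every vector then decomposes as
\be\label{dec}
U=\sum_{k=1,2}\big([U,F_k^\dagger]F_k-[U,F_k]F_k^\dagger\big).
\ee

\subsection{Orders of magnitude}
The parameters range over $|E-E_0|<\delta$, $|\e|<\delta$, $0<h\le h_0(\delta)$, and $\delta$ will be decreased finitely many times. A function is \emph{admissible} if it is continuous in all its variables and holomorphic in all of them except $h$. A \emph{symbol} is an admissible function that has a uniform expansion $\sum_{j\ge0}h^jf_j$ with bounded holomorphic coefficients. We call $f_0$ its principal term.

A quantity is \emph{tempered} if it is $\cO(e^{C\delta/h})$, and \emph{negligible} if it is $\cO(e^{-1/(Ch)})$, for all small $\delta$ and with $C$ \emph{independent of $\delta$}. We write $f\equiv g$ if $f-g$ is negligible. Powers of $h$ are tempered, and the product of a tempered and a negligible quantity is negligible. By the Schwarz lemma, an admissible function that vanishes at $\e=0$ keeps any of the three properties (symbol, tempered, negligible) after division by $\e$.

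\subsection{Solutions decaying at infinity}
We use the stability of exponential dichotomies \cite[Lecture 4]{Co} in the following form. Let $\lambda\ge0$, and let the constant matrix $M_\infty$ have $m$ eigenvalues with real part less than $-\lambda$ and none with real part $-\lambda$. If $\sup_{t\ge0}\|M(t)-M_\infty\|$ is small enough, independently of $h$, then the solutions of $hU'=M(t)U$ with $e^{\lambda t/h}U\in L^2(\R_+)$ form a space of dimension $m$, and they satisfy $|U(t)|\le Ce^{-(\lambda+1/C)t/h}|U(0)|$. They are given by a uniformly convergent Neumann series, built on the Green function of $h\partial_t-M_\infty-\lambda$. In our situation this provides an admissible basis.

By (A3) and (A4), $V_1<V_2$ on $[a,0)$ and $V_1>V_2$ on $(0,\infty)$. We fix $x_L<a$ such that $V_1<V_2$ on $[x_L,0)$, and a large $x_R>c$. Let $\Lambda_L$ and $\Lambda_\pm$ be the spaces of solutions of \eqref{sys} that are square integrable on $\R_-$ and on $x_R+e^{\pm i\theta}\R_+$ respectively. The coefficients are bounded in a sector containing these half-lines. Hence $u\in L^2$ there if and only if $U\in L^2$, and by Gronwall's lemma the translation by $x_R$ is immaterial. Therefore
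\be\label{res}
E\in{\rm Res}(P_\e)\iff\Lambda_L\cap\Lambda_+\ne\{0\}.
\ee

\begin{lemma}\label{infty}
The spaces $\Lambda_L,\Lambda_\pm$ have dimension $2$, and the bracket vanishes on each of them. The intersection $\Lambda_+\cap\Lambda_-$ contains a line $\Lambda_0$ of solutions that decay exponentially on $\R_+$. These four spaces have admissible bases and are invariant under $\sharp$, while $\dagger$ preserves $\Lambda_L,\Lambda_0$ and exchanges $\Lambda_\pm$. Finally, with $x'=(x_L+a)/2$,
\be\label{decay}
\begin{aligned}
|U(x_L)|&\le Ce^{-1/(Ch)}|U(x')|&&(U\in\Lambda_L),\\
|U(x_R+te^{i\theta})|&\le Ce^{-t/(Ch)}|U(x_R)|&&(U\in\Lambda_+,\ t\ge0).
\end{aligned}
\ee
\end{lemma}

\begin{proof}
For $\pm\re x\ge x_R$ and $\delta$ small, $M$ is close to a constant matrix whose eigenvalues are the square roots of $V_1^\pm-E_0$ and $V_2^\pm-E_0$. We apply the quoted result with $\lambda=0$ on the three half-lines. This gives the dimensions and the second line of \eqref{decay}. The brackets vanish because they are constant and tend to $0$.

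We define $\Lambda_0$ by the same result on $[x_R,\infty)$, with $\lambda=\frac12(V_1^+-E_0)^{1/2}$ and $m=1$. By Gronwall's lemma, $|U(x+it)|\le e^{\|M\|_\infty|t|/h}|U(x)|$. So $\Lambda_0\subset\Lambda_\pm$, provided that $\theta$ was taken with $\|M\|_\infty\tan\theta<\lambda$. The symmetries follow from those of $M$.

Let $U\in\Lambda_L$ and $\varrho=\re(u\cdot\bar v)$. On $(-\infty,x']$ we have
$$
h\varrho'=|v|^2+\re\big((\mathsf V-E)u\cdot\bar u\big)+\cO(|\e||U|^2)\ge|U|^2/C .
$$
Since also $h(|U|^2)'\le C|U|^2$, integration from $-\infty$ gives $|U|^2\le C'\varrho$. On the other hand $\varrho\le|U|^2$, so $h\varrho'\ge\varrho/C$. The first line of \eqref{decay} follows.
\end{proof}

\section{Normal forms with exponentially small remainders}

We work near the three sets
$$
I_C=\{0\},\qquad I_L=[x_L,-\eta],\qquad I_R=[\eta,x_R],
$$
where the small number $\eta>0$ will be fixed after $I_C$ has been treated. For $\sigma=\pm1$ and a function $y(x)$, we call $y'\left(\begin{smallmatrix}0&1\\ \sigma y&0\end{smallmatrix}\right)$ an Airy block. Near each set we define a $\mathfrak g$-valued model $N[\zeta]$, which depends on a list $\zeta$ of functions and constants.

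\begin{itemize}
\item[(L)] $\zeta=(y_1,y_2)$. On channel $j$, $N$ is the Airy block with $y=y_j$ and $\sigma=-1$.
\item[(R)] $\zeta=(y_1,\kappa)$. On channel 1, $N$ is the Airy block with $y=y_1$ and $\sigma=1$. On channel 2, it is $\kappa(x)J$.
\item[(C)] $\zeta=(y,\kappa,\mu,\tilde\mu)$, where $\mu,\tilde\mu$ do not depend on $x$. In the coordinates $z=(u-iv)/2$, $\tilde z=(u+iv)/2$,
$$
N=\begin{pmatrix}iH&0\\0&-i\,{}^tH\end{pmatrix},\qquad H=\kappa(x)I+y'\begin{pmatrix}-y&\mu\\ \tilde\mu&y\end{pmatrix}.
$$
\end{itemize}

The unperturbed list $\zeta^0$, which depends on $E$, is the following. In an Airy block, $y_j^0$ is the Langer variable: it is holomorphic, vanishes at the turning point, and satisfies $\sigma y_j^0((y_j^0)')^2=V_j-E$ with $(y_j^0)'>0$ for real arguments. In case (R), $\kappa^0=p_2$. In case (C), $\mu^0=\tilde\mu^0=0$ and
$$
\kappa^0=\frac{p_1+p_2}2,\qquad (y^0)^2=\int_0^x(p_2-p_1)\,dt,\qquad (y^0)'(0)=\frac{\gamma^{1/2}}{2E^{1/4}}.
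$$
Let $G_0$ act on channel $j$ as $\diag(m_j^{-1/2},m_j^{1/2})$, where $m_j=(y_j^0)'$ in an Airy block and $m_j=p_j$ otherwise. With $M_0=M|_{\e=0}$, one has $G_0^{-1}M_0G_0=N[\zeta^0]=:N^0$ in the three cases. We denote by $\Omega_s$ the set of complex points at distance less than $s$ from the interval under consideration.

\begin{proposition}\label{nf}
In each case, for $\rho>0$ small enough, there are symbols $G$ and $\zeta$ on $\Omega_\rho$ such that
\be\label{conj}
G^{-1}MG-hG^{-1}G'\equiv N[\zeta].
\ee
The matrix $G$ is symplectic, real and even, and $G=G_0+\cO(|\e|+h)$. The functions $y_j,y,\kappa$ are real and even, and differ from $y_j^0,y^0,\kappa^0$ by $\cO(|\e|^2+h^2)$. In case {\rm(C)}, $\mu$ is odd, $\tilde\mu=\mu^\dagger$, and
\be\label{mu}
\frac\mu\e=-\frac{r_0(0)+ir_1(0)\sqrt E}{\gamma^{1/2}E^{1/4}}+\cO(|\e|^2+h).
\ee
\end{proposition}

We first solve the linearized problem. For $\rho\le s\le2\rho$, let $\|\cdot\|_s$ be the supremum over $x\in\Omega_s$ and over $E$ in a small fixed disc around $E_0$. In the norm of an increment $\dot\zeta$ we also include the first derivatives of the increments of $y$ and $y_j$. Put
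$$
L(X,\dot\zeta)=N^0X-XN^0-dN[\zeta^0]\dot\zeta .
$$
We restrict the values of $X$ to a subspace $\mathfrak m\subset\mathfrak g$. In cases (L) and (R), the diagonal block of $X$ on a channel must be lower triangular for an Airy block, and symmetric otherwise. In case (C), the diagonal entries of $X$ in the coordinates $(z,\tilde z)$ must vanish.

\begin{lemma}\label{lin}
For every bounded holomorphic $\mathfrak g$-valued $Y$ on $\Omega_s$, the equation $L(X,\dot\zeta)=Y$ has a unique holomorphic solution with $X\in\mathfrak m$, and $\|X\|_s+\|\dot\zeta\|_s\le C\|Y\|_s$ uniformly in $s$.
\end{lemma}

\begin{proof}
We drop the superscript $0$, and we write $\phi$ for the increment of $y$. The function $y$ has a single simple zero $x_*\in\Omega_{\rho/2}$. By the maximum principle, division by $y$ is bounded on the functions that vanish at $x_*$.

In cases (L) and (R) the equation splits into blocks. The two channels of $N^0$ have disjoint spectra, since $V_1\ne V_2$. So the commutator with $N^0$ is invertible on the off-diagonal blocks. For the block $\kappa J$, the commutator is invertible on the symmetric traceless matrices, and $\dot\kappa$ accounts for the multiples of $J$. For an Airy block, with $X=\left(\begin{smallmatrix}X_1&0\\X_2&-X_1\end{smallmatrix}\right)$, the equations are
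$$
y'X_2=Y_{11},\qquad -2y'X_1-\phi'=Y_{12},\qquad 2yy'X_1-(y\phi)'=\sigma Y_{21}.
$$
Eliminating $X_1$ gives $2y\phi'+y'\phi=-(yY_{12}+\sigma Y_{21})$. The only holomorphic solution is
$$
\phi(x)=-\frac1{2\sqrt{y(x)}}\int_{x_*}^x\frac{yY_{12}+\sigma Y_{21}}{\sqrt y}\,dt .
$$
As $\Omega_s$ is convex, $\|\phi\|_s\le C\|Y\|_s$. The equation and a division by $y$ give the same bound for $\phi'$, and then for $X$.

In case (C), the commutator is invertible on the blocks that couple $z$ and $\tilde z$, since $p_j+p_k\ne0$. Let $i\Xi$ and $iH^Y$ be the $(z,z)$ blocks of $X$ and $Y$; they determine the $(\tilde z,\tilde z)$ blocks. The remaining equations are
$$
-2\dot\kappa=H^Y_{11}+H^Y_{22},\qquad 2(y\phi)'=H^Y_{11}-H^Y_{22},
$$
$$
-2iyy'\Xi_{12}-y'\mu=H^Y_{12},\qquad 2iyy'\Xi_{21}-y'\tilde\mu=H^Y_{21}.
$$
The second line at $x=0$ determines $\mu=-H^Y_{12}(0)/y'(0)$ and $\tilde\mu$. Integration from $0$ and division by $y$ give $\phi,\phi'$ and $\Xi$ with the required bounds.
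\end{proof}

\begin{proof}[Proof of Proposition \ref{nf}]
We look for $G=G_0e^X$ and $\zeta=\zeta^0+\dot\zeta$, with $(X,\dot\zeta)=L^{-1}Y$. The matrix
$$
R=G_0^{-1}(M-M_0)G_0-hG_0^{-1}G_0'
$$
is $\mathfrak g$-valued, polynomial in $(\e,h)$, and $\cO(|\e|+|h|)$. The error in \eqref{conj} is
$$
\cE(Y)=e^{-X}(N^0+R)e^X-he^{-X}(e^X)'-N[\zeta^0+\dot\zeta].
$$
We have $\cE(0)=R$, and the differential of $\cE$ at $Y=0$, $\e=h=0$ is the identity. The only term that loses a derivative carries a factor $h$. By Lemma \ref{lin} and Cauchy's inequality, $\mathcal F(Y)=Y-\cE(Y)$ therefore satisfies
\be\label{lip}
\|\mathcal F(Y)-\mathcal F(\widetilde Y)\|_{s'}\le C_2\Big(\|Y\|_s+\|\widetilde Y\|_s+|\e|+\frac{|h|}{s-s'}\Big)\|Y-\widetilde Y\|_s
\ee
for $\rho\le s'<s\le2\rho$ and $\|Y\|_s,\|\widetilde Y\|_s\le1$, with some $C_2\ge1$. Here $h$ may be complex.

Choose $\delta_1$ such that $C_2(4\|R\|_{2\rho}+|\e|)\le\frac14$ for $|\e|,|h|\le\delta_1$. Set $Y_0=0$ and $Y_{l+1}=\mathcal F(Y_l)$. For $|h|\le h'\le\delta_1$ and $\rho_l=2\rho-4C_2lh'$, induction using \eqref{lip} gives $\|Y_{l+1}-Y_l\|_{\rho_l}\le2^{-l}\|R\|_{2\rho}$ as long as $\rho_l\ge\rho$. Consequently there is $h_1>0$ such that $Y_{l+1}-Y_l=-\cE(Y_l)$ is holomorphic in all variables and
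\be\label{incr}
\|Y_{l+1}-Y_l\|_{3\rho/2}\le2^{-l}\|R\|_{2\rho}\qquad\text{for }|\e|<\delta_1,\ |h|<\frac{3h_1}{l+1}.
\ee
Let $\chi$ be smooth with values in $[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0\le h\le h_1$ we set
$$
Y=\sum_{l\ge0}\chi\big((l+1)h/h_1\big)\,(Y_{l+1}-Y_l).
$$
By Cauchy's inequality in $h$, the $j$-th $h$-derivative of the $l$-th term is $\cO((l+1)^j2^{-l})$. So $Y$ is smooth in $h$ up to $h=0$ with bounded derivatives, and Taylor's formula shows that it is a symbol. For $l=\lfloor h_1/h\rfloor$, \eqref{incr} shows that $Y-Y_l$ and $\cE(Y_l)$ are $\cO(2^{-l})$ on $\Omega_{3\rho/2}$. By \eqref{lip}, $\cE(Y)$ is negligible on $\Omega_\rho$. This is \eqref{conj}.

The subspace $\mathfrak m$ is invariant under $\dagger$ and $\sharp$. The map $N$ commutes with them, if $\dagger$ is made to exchange $\mu$ and $\tilde\mu$, and $\sharp$ to change their signs. By the uniqueness in Lemma \ref{lin}, all the $Y_l$ are real and even for real $h$. This gives the stated symmetries.

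Finally $Y=\cO(|\e|+h)$, so \eqref{lip} with $\widetilde Y=0$ gives $Y=-R+\cO(|\e|^2+h^2)$. Up to $\cO(|\e|^2)$, the blocks of $R$ that preserve a channel are diagonal and traceless in $(u_j,v_j)$. The formulas in the proof of Lemma \ref{lin} show that neither such blocks nor the off-diagonal blocks contribute to $\phi$ and $\dot\kappa$. In case (C), the $(z,z)$ block of a matrix $\left(\begin{smallmatrix}R_1&R_2\\R_3&R_4\end{smallmatrix}\right)$ acting on $(u,v)$ is $\frac12(R_1+R_4)+\frac i2(R_2-R_3)$. Hence
$$
H^R_{12}(0)=-\frac{\e}{2\sqrt E}\big(r_0(0)+ir_1(0)\sqrt E\big)+\cO(|\e|h).
$$
Since $\mu=H^R_{12}(0)/(y^0)'(0)+\cO(|\e|^2+h^2)$ and $\mu/\e$ is an even symbol, \eqref{mu} follows.
\end{proof}

We take $\eta=\rho/2$, with the $\rho$ of case (C), and we put $\eta_L=-\eta$, $\eta_R=\eta$.

\section{Constructions near the turning points and near the crossing}

If $hw'=N[\zeta]w$, then $F=Gw$ satisfies $|hF'-MF|\le Ce^{-1/(Ch)}|F|$. A function with this property is called a \emph{quasi-solution}. Exact solutions are quasi-solutions, and any two quasi-solutions satisfy
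\be\label{br}
\big|[F,\widetilde F]'\big|\le Ce^{-1/(Ch)}|F||\widetilde F| .
\ee
Let $\mathbf n_j$ be the vector $(p_j^{-1/2},ip_j^{1/2})$ of channel $j$. A quasi-solution is a \emph{wave of type $(j,x_*,\omega)$ at $\eta_S$} if, on a $\delta$-independent disc around $\eta_S$, it equals $\mathbf a\,e^{i\phi/h}$, where $\mathbf a$ and $\phi$ are symbols, $\phi$ is real and even, and
$$
\mathbf a=e^{i\omega}\mathbf n_j+\cO(|\e|+h),\qquad \phi=\int_{x_*}^xp_j\,dt+\cO(|\e|^2+h^2).
$$

\subsection{Solutions on $I_L$ and $I_R$}
An Airy block has the solution $(w,h\,dw/dy)$ with
$$
w(y)=\sqrt\pi\,h^{-1/6}(\Ai+i\sigma\Bi)(\sigma h^{-2/3}y),
$$
and the block $\kappa J$ has the solution $(1,i)\exp(\frac ih\int_\eta^x\kappa)$. For $S=L,R$, let $\Phi_j^S$ be the image under $G$ of this solution in channel $j$. Since $\Ai\Bi'-\Ai'\Bi=1/\pi$, the pair $(\Phi_1^S,\Phi_2^S)$ is a frame.

For large $t$ with $|\arg t|\le\pi/3$, the function $(\Ai\mp i\Bi)(-t)$ equals $\pi^{-1/2}t^{-1/4}e^{\pm i(\frac23t^{3/2}-\frac\pi4)}$ times a differentiable asymptotic series in $t^{-3/2}$ with first term $1$ (see \cite[\S\S9.2, 9.7]{NIST}). Hence $\Phi_1^L,\Phi_2^L,\Phi_1^R,\Phi_2^R$ are waves at $\eta_S$, of respective types
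\be\label{types}
(1,a(E),-\tfrac\pi4),\quad(2,b(E),-\tfrac\pi4),\quad(1,c(E),\tfrac\pi4),\quad(2,\eta,0).
\ee
The phase of the first three is $-\frac23\sigma(-\sigma y_j)^{3/2}$.

\begin{proposition}\label{jost}
There are admissible bases $(\ell_1,\ell_2)$ of $\Lambda_L$ and $(g_1,g_2)$ of $\Lambda_+$, with $g_1\in\Lambda_0$, such that
$$
\ell_j\equiv\Phi_j^L+\Phi_j^{L\dagger}\ \text{ at }\eta_L,\qquad g_1\equiv\Phi_1^R+\Phi_1^{R\dagger}\ \text{ and }\ g_2\equiv\Phi_2^R\ \text{ at }\eta_R .
$$
Moreover $\ell_1,g_1$ are even, $\ell_2,g_2$ are odd, and $\ell_1,\ell_2,g_1$ are real.
\end{proposition}

\begin{proof}
Fix $S$. Let $\varphi_1,\varphi_2$ be the right-hand sides in the statement, and $\psi_j=\Phi_j^{S\dagger}$. A solution $U$ can be written
$$
U=\sum_j(\mathsf a_j\varphi_j+\mathsf b_j\psi_j),\qquad \mathsf a_j=[U,\psi_j],\quad \mathsf b_j=[\varphi_j,U].
$$
We use a path that starts at $\eta_S$. For $S=L$ it is the segment to $x_L$. For $S=R$ it is the segment to $x_R$, followed by a short segment in the direction $e^{i\theta}$.

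Let $d_j=\frac23\re(\sigma y_j^0)^{3/2}$ in an Airy block and $d_2=\im\int_\eta^xp_2$ in the other block, both taken at $E=E_0$. These functions vanish at $\eta_S$ and are non-decreasing along the path. Up to polynomial factors, $\Ai(t)$ and $\Ai'(t)$ are bounded on $\C$ by $e^{-\frac23\re t^{3/2}}$, and $\Bi(t)$ and $\Bi'(t)$ by $e^{\frac23|\re t^{3/2}|}$ (principal branch). Also $\re t^{3/2}$ is locally Lipschitz on $\C$. Thus $e^{d_j/h}\varphi_j$ and $e^{-d_j/h}\psi_j$ are tempered on the path.

Let $U\in\Lambda_L$ or $U\in\Lambda_+$, and let $m$ be the maximum of $|U|$ on the path. We write $\mathfrak n$ and $\mathfrak t$ for negligible and tempered quantities that do not depend on $U$. By \eqref{br}, $|\mathsf b_j'|\le\mathfrak n\,me^{-d_j/h}$ and $|\mathsf a_j'|\le\mathfrak n\,me^{d_j/h}$. By \eqref{decay}, $|U|\le\mathfrak n\,m$ at the far end of the path. We integrate $\mathsf b_j'$ from the far end and $\mathsf a_j'$ from $\eta_S$. By the monotonicity of $d_j$,
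$$
|\mathsf b_j|\le\mathfrak n\,me^{-d_j/h},\qquad|\mathsf a_j|\le|\mathsf a_j(\eta_S)|+\mathfrak n\,me^{d_j/h}.
$$
Hence $m\le\mathfrak t|\mathsf a(\eta_S)|+\mathfrak n\,m$, and so
\be\label{ab}
m\le\mathfrak t\,|\mathsf a(\eta_S)|,\qquad|\mathsf b(\eta_S)|\le\mathfrak n\,|\mathsf a(\eta_S)| .
\ee
In particular $U\mapsto\mathsf a(\eta_S)$ is an isomorphism onto $\C^2$. The preimages of the canonical basis vectors provide $\ell_1,\ell_2$ and $g_2$.

If $U$ spans $\Lambda_0$, then \eqref{ab} also applies to $U^\dagger\in\Lambda_+$, whose coefficient $\mathsf b_2$ is the conjugate of the coefficient $\mathsf a_2$ of $U$. Thus $|\mathsf a_2(\eta)|\le\mathfrak n|U(\eta)|\le\mathfrak n|\mathsf a(\eta)|$, and we can take $g_1=U/\mathsf a_1(\eta)$.

The $\varphi_j$ have the required symmetries. By Lemma \ref{infty}, we can therefore replace each solution by its even or odd part, and then $\ell_1,\ell_2,g_1$ by their real parts.
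\end{proof}

\subsection{Solutions near the crossing}
Put $n=\mu\mu^\dagger/2$ and $\hat\nu=n/h$. After removal of the factor $\exp(\frac ih\int_0^x\kappa)$, the equation for $z$ in the model (C) is the Landau--Zener system
\be\label{LZ}
h\frac{dZ}{dy}=i\begin{pmatrix}-y&\mu\\ \mu^\dagger&y\end{pmatrix}Z .
\ee
It is classically solved by the parabolic cylinder functions $D_\lambda$. They satisfy (see \cite[9.247--9.248]{GR} and \cite[12.5.6]{NIST})
\begin{gather}
D_\lambda'(w)+\tfrac w2D_\lambda(w)=\lambda D_{\lambda-1}(w),\qquad D_{\lambda-1}'(w)-\tfrac w2D_{\lambda-1}(w)=-D_\lambda(w),\label{D1}\\
D_\lambda(w)=e^{-i\pi\lambda}D_\lambda(-w)+\frac{\sqrt{2\pi}}{\Gamma(-\lambda)}e^{-i\pi(\lambda+1)/2}D_{-\lambda-1}(iw),\label{D2}\\
D_\lambda(w)=\frac{e^{-w^2/4}}{\sqrt{2\pi}}\int_\R e^{-s^2/2}(w+is)^\lambda\,ds\qquad(\re w>0).\label{D3}
\end{gather}
With $\varpi=e^{i\pi/4}\sqrt{2/h}$, we set
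$$
z_1(y)=\varpi^{i\hat\nu}D_{-i\hat\nu}(\varpi y),\qquad z_2(y)=-\tfrac12\mu^\dagger\varpi^{1+i\hat\nu}D_{-i\hat\nu-1}(\varpi y).
$$
By \eqref{D1} and the symmetries of \eqref{LZ}, the following are solutions:
\begin{align*}
Z_1^R&=(z_1(y),\,z_2(y)),&Z_2^R&=(-z_2^\dagger(y),\,z_1^\dagger(y)),\\
Z_1^L&=(z_1(-y),\,-z_2(-y)),&Z_2^L&=(z_2^\dagger(-y),\,z_1^\dagger(-y)).
\end{align*}
We define the quasi-solutions $F_j^S=e^{\frac ih\int_0^x\kappa}\,G\,(Z_j^S,iZ_j^S)$, where $y=y(x)$.

\begin{proposition}\label{cross}
For $S=L,R$, the pair $(F_1^S,F_2^S)$ is a frame, and $F_j^S$ is a wave of type $(j,0,0)$ at $\eta_S$. Its phase is $\int_0^x\kappa+(-1)^j\Upsilon(\pm y)$, with $+$ for $S=R$ and $-$ for $S=L$, where
\be\label{ups}
\Upsilon(y)=\frac y2\sqrt{y^2+2n}-\frac n2+n\log\frac{y+\sqrt{y^2+2n}}2 .
\ee
Moreover $F_1^R=t_1F_1^L+t_2F_2^L$, with
\be\label{t}
t_1=e^{-\pi\hat\nu},\qquad t_2=-e^{i\pi/4}\mu^\dagger\sqrt{\frac\pi h}\,\Big(\frac2h\Big)^{i\hat\nu}\frac{e^{-\pi\hat\nu/2}}{\Gamma(1+i\hat\nu)} .
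\ee
\end{proposition}

\begin{proof}
For $y$ near a positive number, \eqref{D3} gives
$$
Z_1^R=\frac{e^{-iy^2/2h}}{\sqrt{\pi h}}\int_\R e^{-(t^2+in\log(y+e^{i\pi/4}t))/h}\Big(1,\ \frac{-\mu^\dagger}{2(y+e^{i\pi/4}t)}\Big)dt .
$$
The function $t^2+in\log(y+e^{i\pi/4}t)$ is holomorphic in a fixed strip around $\R$, where its second derivative is $2+\cO(|n|)$. Its critical point $t_c=\cO(|n|)$ is given by $y+e^{i\pi/4}t_c=\frac12(y+\sqrt{y^2+2n})$. We move the contour to $t_c+\R$ and apply Laplace's method, which is uniform for small complex $n$. We obtain $Z_1^R=\mathbf b\,e^{-i\Upsilon(y)/h}$, with a symbol $\mathbf b=(1,0)+\cO(|\e|)$. The other three solutions follow by symmetry. Since $\Upsilon=y^2/2+\cO(|\e|^2)$, Proposition \ref{nf} gives the types.

For real parameters the matrix in \eqref{LZ} is Hermitian, so $Z_j^S\cdot Z_k^{S\dagger}$ is constant. Letting $y\to\pm\infty$ in the integral formula shows that the constant is $\delta_{jk}$. This extends to complex parameters by analyticity, and we get frames.

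Finally, $Z_1^R$ is a combination of $Z_1^L$ and $Z_2^L$. For $\e\ne0$ a solution of \eqref{LZ} is determined by its first component. Since $i\varpi=-\bar\varpi$, formula \eqref{D2} with $\lambda=-i\hat\nu$ and $w=\varpi y$ reads $z_1(y)=t_1z_1(-y)+t_2z_2^\dagger(-y)$ with the coefficients \eqref{t}. The case $\e=0$ follows by continuity.
\end{proof}

\section{Connection formulas and quantization condition}

\subsection{Connection at $\eta_L$ and $\eta_R$}
Analyticity forces two waves of the same channel to be proportional up to a negligible error.

\begin{lemma}\label{match}
At $\eta_S$ one has $\Phi_j^S\equiv e^{i\alpha_j^S}F_j^S$, where $h\alpha_j^S$ is a real even symbol. If $(j,x_*,\omega)$ is the type of $\Phi_j^S$, then
\be\label{alpha}
h\alpha_j^S=\int_{x_*}^0p_j\,dx+h\omega+\cO(|\e|^2+h^2).
\ee
\end{lemma}

\begin{proof}
We omit $S$, and we expand $\Phi_j$ in the frame $(F_1,F_2)$ by \eqref{dec}. Let $F$ be one of $F_1,F_2,F_{3-j}^\dagger$. Near $\eta_S$, $|\Phi_j||F|$ is bounded by a tempered multiple of $e^{-\im\phi^0/h}$. Here $\phi^0$ is real on $\R$, and $(\phi^0)'$ is $p_j+p_1$, $p_j+p_2$ or $p_j-p_{3-j}$, taken at $E=E_0$. In all cases $(\phi^0)'(\eta_S)\ne0$. So $\im\phi^0$ increases along one of the two short vertical segments issued from $\eta_S$. At the end of that segment $[\Phi_j,F]$ is negligible, and by \eqref{br} its derivative is negligible all along it. Hence $[\Phi_j,F]\equiv0$ at $\eta_S$.

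The remaining coefficient $[\Phi_j,F_j^\dagger](\eta_S)$ is even. It is the product of $e^{i\phi/h}$, where $\phi$ is the difference of the two phases, and of an even symbol $e^{i\omega}+\cO(|\e|^2+h)$. So it equals $e^{i\alpha}$, where $h\alpha$ is an even symbol satisfying \eqref{alpha}. From $[\Phi_j,\Phi_j^\dagger]=1$ we get $e^{i(\alpha-\alpha^\dagger)}\equiv1$. As $\alpha-\alpha^\dagger$ is imaginary for real parameters, $\alpha\equiv\alpha^\dagger$. We take $\alpha_j^S=(\alpha+\alpha^\dagger)/2$.
\end{proof}

On $[-\eta,\eta]$, the model (C) and the system \eqref{sys} conjugated by $G_0$ both have the form $hw'=(N^0|_{E=E_0}+\cO(\delta))w$, where $N^0|_{E=E_0}$ is real and antisymmetric. By Gronwall's lemma their propagators are tempered. Thus the $F_j^S$ are tempered on this interval, and so are the $t_j=[F_1^R,F_j^{L\dagger}]$.

We now identify a solution with its value at $0$, and we put $\widehat F_j^S=e^{i\alpha_j^S}F_j^S(0)$. These are two tempered frames. Duhamel's formula, Proposition \ref{jost} and Lemma \ref{match} give
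\be\label{at0}
\ell_j\equiv\widehat F_j^L+\widehat F_j^{L\dagger},\qquad g_1\equiv\widehat F_1^R+\widehat F_1^{R\dagger},\qquad g_2\equiv\widehat F_2^R .
\ee

\subsection{The exact condition}

\begin{proposition}\label{exact}
There are admissible functions $T_1$ (even) and $T_2$ (odd) with
\be\label{T}
T_1T_1^\dagger+T_2T_2^\dagger=1,\qquad T_j\equiv t_j^\dagger\,e^{i(\alpha_j^L-\alpha_1^R)},
\ee
such that $\Lambda_L\cap\Lambda_+\ne\{0\}$ if and only if $T_1^2+T_2^2=1$.
\end{proposition}

\begin{proof}
We first construct a frame adapted to $\Lambda_+$. The function $[g_2,g_2^\dagger]\equiv1$ is real and even, and we set $\Psi_2=[g_2,g_2^\dagger]^{-1/2}g_2$. As $g_1\in\Lambda_+\cap\Lambda_-$, Lemma \ref{infty} gives $[g_1,\Psi_2]=[g_1,\Psi_2^\dagger]=0$. With $U=\widehat F_1^R-\widehat F_1^{R\dagger}$, let
$$
\tilde g=U-[U,\Psi_2^\dagger]\Psi_2+[U,\Psi_2]\Psi_2^\dagger .
$$
This vector is even, and its brackets with $\Psi_2$ and $\Psi_2^\dagger$ vanish. It satisfies $\tilde g^\dagger=-\tilde g$ and $\tilde g\equiv U$. Hence $[\tilde g,g_1]\equiv2$ is real. With $\Psi_1=\frac12g_1+[\tilde g,g_1]^{-1}\tilde g$, the pair $(\Psi_1,\Psi_2)$ is a frame, and
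$$
\Psi_k\equiv\widehat F_k^R,\qquad g_1=\Psi_1+\Psi_1^\dagger,\qquad\Lambda_+={\rm span}(\Psi_1+\Psi_1^\dagger,\Psi_2).
$$

Since $\ell_j$ is real, $\ell_j=\sum_k(T_{jk}\Psi_k+T_{jk}^\dagger\Psi_k^\dagger)$ with $T_{jk}=[\ell_j,\Psi_k^\dagger]$. By \eqref{at0},
$$
T_{jk}\equiv e^{i(\alpha_j^L-\alpha_k^R)}\,Z_j^L\cdot Z_k^{R\dagger}.
$$
The bases $Z^L$ and $Z^R$ are orthonormal, so the matrix $\mathcal G=T\,{}^tT^\dagger$ satisfies $\mathcal G\equiv I$. Moreover $\mathcal G_{12}-\mathcal G_{21}=[\ell_1,\ell_2]=0$ and $\mathcal G^\dagger={}^t\mathcal G$. Thus $\mathcal G$ is symmetric and real. We replace the column $(\ell_1,\ell_2)$ by its image under $\mathcal G^{-1/2}$. This keeps reality, parity and \eqref{at0}, and now $T\,{}^tT^\dagger=I$ exactly. Then also ${}^tT^\dagger\,T=I$, and $T_j:=T_{j1}$ satisfies \eqref{T}.

The solution $c_1\ell_1+c_2\ell_2$ belongs to $\Lambda_+$ if and only if
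$$
\sum_jc_jT_{j2}^\dagger=0\qquad\text{and}\qquad\sum_jc_j(T_j-T_j^\dagger)=0.
$$
By ${}^tT^\dagger\,T=I$, the first equation means that $(c_1,c_2)$ is a multiple of $(T_1,T_2)$. For a non-zero multiple, the second one is $T_1^2+T_2^2=1$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put
$$
\widetilde A=h\big(\alpha_1^L-\alpha_1^R+\tfrac\pi2\big),\qquad\widetilde B=h\big(\alpha_2^L-\alpha_1^R+\tfrac\pi2\big).
$$
By \eqref{types} and \eqref{alpha}, these real even symbols differ from $\cA$ and $\cB$ by $\cO(|\e|^2+h^2)$. Since $1/t_1$ is tempered, \eqref{T} gives $T_1=-i\exp(i\widetilde A/h-\pi\hat\nu+\varrho_1)$ with $\varrho_1$ admissible, even and negligible. Separating $\varrho_1$ into its real and imaginary parts in the sense of $\dagger$, we obtain
\be\label{T1}
T_1=-ie^{-\pi\nu}e^{iA/h},
\ee
where $A\equiv\widetilde A$ and $\nu\equiv\hat\nu$ are admissible, real and even. At $\e=0$ we have $T_2=0$, hence $e^{-2\pi\nu}=1$ and $\nu=\hat\nu=0$. Therefore $Q:=h\nu/\e^2\equiv n/\e^2$ is a real even symbol. By \eqref{mu}, $Q=q+\cO(|\e|^2+h)$.

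From now on $\e$ is real and positive. As $q(E_0)>0$, both $\nu$ and $\hat\nu$ lie in the sector $|\arg\nu|\le\pi/4$. In particular $|t_2t_2^\dagger|=|1-e^{-2\pi\hat\nu}|\ge\e^2/C$. Since $t_2$ is odd, $t_2/\e$ is tempered, and hence so is $\e/t_2^\dagger$. The error in the approximation \eqref{T} of $T_2$ is odd, so it is $\e$ times a negligible function. It follows that
$$
T_2=-i\,t_2^\dagger\,e^{i\widetilde B/h+\varrho_2},
$$
where $\varrho_2$ is negligible, continuous, and holomorphic in $E$. By \eqref{t}, $T_2/T_2^\dagger=-e^{2i\Theta_B}$ with
$$
\Theta_B=\frac{\widetilde B}h+\frac1{2i}\log\frac\mu{\mu^\dagger}-\frac\pi4+\hat\nu\log\frac h2+\arg\Gamma(1+i\hat\nu)+\frac{\varrho_2-\varrho_2^\dagger}{2i}.
$$
By \eqref{mu}, the second term can be taken to be a real even symbol $\beta+\cO(\e^2+h)$. In the sector, Stirling's formula gives
\be\label{stir}
\frac d{d\nu}\arg\Gamma(1+i\nu)=\log(1+|\nu|)+\cO(1).
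\ee
So replacing $\hat\nu$ by $\nu$ in the expression of $\Theta_B$ is a negligible change. If we define $B$ by \eqref{phases}, we get
\be\label{B}
B\equiv\widetilde B-n\log2+h\Big(\frac1{2i}\log\frac\mu{\mu^\dagger}-\beta\Big).
\ee
This proves (i), with $4\delta_0$ and $\e_0$ less than $\delta/2$.

By \eqref{T1} and \eqref{T},
$$
T_1^2=-e^{-2\pi\nu}e^{2i\Theta_A},\qquad T_2^2=T_2T_2^\dagger\cdot\frac{T_2}{T_2^\dagger}=-(1-e^{-2\pi\nu})e^{2i\Theta_B}.
$$
Thus (ii) follows from \eqref{res} and Proposition \ref{exact}.

For (iii), we replace all the symbols by their principal terms; in particular $n=n_0$. By \eqref{conj}, $N[\zeta]$ is then conjugate to $M|_{h=0}$. In an Airy block, $\xi_j=y_j'\sqrt{-\sigma y_j}$ is therefore a root of $\Delta$, and the phase $-\frac23\sigma(-\sigma y_j)^{3/2}$ is the primitive of $\xi_j$ that vanishes at $a_\e$, $b_\e$ or $c_\e$. Near $0$ the positive roots are $\kappa\pm y'\sqrt{y^2+2n}$. Put $\Upsilon_L=\Upsilon(-y(-\eta))$ and $\Upsilon_R=\Upsilon(y(\eta))$. The principal term of $h\alpha_j^S$ is the difference of the phases of $\Phi_j^S$ and $F_j^S$ at $\eta_S$. Hence
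\begin{align*}
A_0&=\int_{a_\e}^{-\eta}\xi_1\,dx+\int_\eta^{c_\e}\xi_1\,dx+\int_{-\eta}^\eta\kappa\,dx+\Upsilon_L-\Upsilon_R,\\
\widetilde B_0&=\int_{b_\e}^{-\eta}\xi_2\,dx+\int_\eta^{c_\e}\xi_1\,dx+\int_{-\eta}^\eta\kappa\,dx-\Upsilon_L-\Upsilon_R .
\end{align*}
By \eqref{ups}, $\Upsilon'=\sqrt{y^2+2n}$, and $\Upsilon-n\log y$ extends to an even function on $|y|^2>2n$. Along the upper half of the circle $|x|=\eta$ we have $\xi_1=\kappa-\frac d{dx}\Upsilon(y)$, and $\Upsilon(y)$ goes from $\Upsilon_L+i\pi n$ at $-\eta$ to $\Upsilon_R$ at $\eta$. This gives the first formula of \eqref{periods}. Next, $2\Upsilon(0_+)=n\log\frac n2-n$, so that
$$
\Upsilon_L+\Upsilon_R=\int_{-\eta}^\eta y'\sqrt{y^2+2n}\,dx+n\log\frac n2-n .
$$
Together with \eqref{B}, this gives the second formula. \qed

\section{Precise asymptotics of resonances}

On $|E-E_0|\le3\delta_0$, Theorem \ref{main}(i), Cauchy's inequality and \eqref{stir} give
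\be\label{der}
h\Theta_A'=\cA'+\cO(\e^2+h^2),\qquad h\Theta_B'=\cB'+\cO(h+\e^2|\log\e|).
\ee
In the same way, $h\Theta_A''$, $h\Theta_B''$ and $h\tau'/\tau$ are bounded. We decrease $\delta_0,\e_0,h_0$ so that the real parts of $h\Theta_A'$ and $h\Theta_B'$ have a positive lower bound. The rule \eqref{rule} can be written
\be\label{rule2}
e^{-2\pi\nu}(1+e^{2i\Theta_A})+(1-e^{-2\pi\nu})(1+e^{2i\Theta_B})=0 .
\ee
We shall use twice that a holomorphic function $f$ with $\re f'>0$ on a convex set is injective.

\begin{proof}[Proof of Theorem \ref{thwidth}]
We may assume $C_0\ge1$. We work in the rectangle $|\re E-E_0|\le\frac52\delta_0$, $|\im E|\le C_0h$. There $\im\widetilde\Theta$ is bounded, and $|\tau|$ is as small as we wish if $C_1$ is large. The function
$$
w=\tau(1+e^{2i\widetilde\Theta})=2\tau e^{i\widetilde\Theta}\cos\widetilde\Theta
$$
satisfies $|w|+h|w'|=\cO(|\tau|)$, and \eqref{rule2} becomes
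$$
f(E):=\Theta-\frac1{2i}\log(1+w)\in\big(\Z+\tfrac12\big)\pi .
$$
Since $hf'=h\Theta'+\cO(|\tau|)$, each value $(k+\frac12)\pi$ is taken at most once. If it is taken at a point $E\in\cD_h(\delta_0,C_0)$, then $\Theta(\re E)=(k+\frac12)\pi+\cO(1)$, so $s_k$ exists.

Conversely, assume that $s_k$ exists, and put $c_k=\cos\vartheta_k$. For $|E-s_k|\le h$ we have $\tau=\cO(\tau_k)$ and $f'(E)=\Theta'(s_k)(1+\cO(\tau_k+|E-s_k|))$. Also $f(s_k)-(k+\frac12)\pi=\cO(\tau_k|c_k|)$. So the map
$$
E\longmapsto E-\frac{f(E)-(k+\frac12)\pi}{\Theta'(s_k)}
$$
is a contraction of the closed disc $|E-s_k|\le Ch\tau_k|c_k|$, for a suitable $C$. (The disc is a point if $c_k=0$.) Let $E_k$ be its fixed point. On this disc,
\be\label{rel}
f'=\Theta'(s_k)(1+\cO(\tau_k)),\quad\tau=\tau_k(1+\cO(\tau_k)),\quad\cos\widetilde\Theta=c_k(1+\cO(\tau_k)).
\ee
Thus $E_k-s_k=w(s_k)/(2i\Theta'(s_k))+\cO(h\tau_k^2)$, whose real part is \eqref{reE}.

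The real point $s=\re E_k$ also lies in the disc, and there
$$
\im f(s)=\tfrac12\log|1+w|=\tfrac14\log\big(1+4\tau(1+\tau)\cos^2\widetilde\Theta\big)=\tau_kc_k^2\,(1+\cO(\tau_k)).
$$
Integrating $f'$ from $s$ to $E_k$ and using \eqref{rel}, we get
$$
0=\im f(E_k)=\im f(s)+\Theta'(s_k)(1+\cO(\tau_k))\im E_k .
$$
This is \eqref{imE}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
For $\e=h$, inversion of the expansion of $A$ shows that $s_k=e_k+\cO(h^2)$ has a complete expansion in powers of $h$, with coefficients analytic in $e_k$. Moreover $\nu=hq+\cO(h^2)$ and $\tau_k=2\pi hq(e_k)(1+\cO(h))$. The function $\arg\Gamma(1+i\nu)$ is analytic and vanishes at $\nu=0$. The statements on $\vartheta_k$ and $\im E_k$ now follow from \eqref{phases} and \eqref{imE}.

For the real part we compare $s_k$ with $\lambda_k$. Recall that $A$ was defined in \eqref{T1} for complex $\e$ near $0$. At $\e=0$, the even solutions $\ell_1$ and $g_1$ lie in channel 1. They are the solutions of $P_1u=Eu$ that decay at $-\infty$ and at $+\infty$, and
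$$
[\ell_1,g_1]=T_1-T_1^\dagger=-2i\cos(A/h).
$$
Hence $A(\lambda_k,0,h)=(k+\frac12)\pi h=A(s_k,h,h)$. Since $A$ is an even symbol,
$$
s_k=\lambda_k-\frac{h^2}{\cA'}\,\partial_{\e^2}A_0\big|_{\e=0}+\cO(h^3).
$$
The equation $\Delta=0$ gives $\partial_{\e^2}\xi_1|_{\e=0}=(r_0^2+r_1^2p_1^2)/(2p_1(V_2-V_1))$. The first integral in \eqref{periods} is half the integral over a fixed loop around the path, so it can be differentiated under the integral sign. Its derivative has the principal value in the statement as its real part. We conclude by \eqref{reE}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{themb}]
For real $E$, the real part of the left-hand side of \eqref{rule2} is
$$
2e^{-2\pi\nu}\cos^2\Theta_A+2(1-e^{-2\pi\nu})\cos^2\Theta_B,
$$
with $\nu>0$. So \eqref{rule2} holds if and only if both cosines vanish. In that case, let $U=c_1g_1+c_2\Psi_2\ne0$ belong to $\Lambda_L$. Then $\bar U\in\Lambda_L$, so $0=[U,\bar U]=|c_2|^2$. Hence $U\in\Lambda_L\cap\Lambda_0$ decays exponentially at both ends of $\R$. This proves (i).

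In (ii), $h=\cA(e_k)/((k+\frac12)\pi)$ runs over an interval as $e_k$ runs over $[E_-,E_+]$. The phase $\vartheta_k$ is continuous in $h$, and by Corollary \ref{cor},
$$
\vartheta_k=\big(k+\tfrac12\big)\pi\,\frac{\cB(e_k)}{\cA(e_k)}+\cO(1).
$$
By the intermediate value theorem, $\cos\vartheta_k$ vanishes at least the stated number of times. Each time, $\im E_k=0$ by \eqref{imE}.

In (iii), let $s(\e)=e_k+\cO(\e^2+h^2)$ be the real solution of $\Theta_A=(k+\frac12)\pi$. It is continuous in $\e\in(0,\e_0]$. By \eqref{phases} and \eqref{stir},
$$
h\Theta_B(s(\e))=\cB(e_k)+\e^2Q\log(h+\e^2)+\cO(\e^2+h),\qquad Q\ge1/C .
$$
Fix $\e_1\le\e_0$ small enough, so that the logarithm dominates. For small $h$, $\Theta_B(s(\e))$ then decreases by at least $\e_1^2/h$ between $\e=h$ and $\e=\e_1$. We conclude by the intermediate value theorem and (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thdeep}]
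Here $\tau=2\pi hq(1+\cO(h))$, and \eqref{rule2} reads
\be\label{deep}
-\tau e^{2i(\Theta_B-\Theta_A)}=1+w,\qquad w=(1+\tau)e^{-2i\Theta_A}.
\ee
We work in the convex set $\{|E-E_0|\le3\delta_0,\ \im E<-C_0h\}$. By \eqref{der}, $|w|+h|w'|\le Ce^{\im E/(Ch)}$ there, and this is small if $C_0$ is large. We take $\delta_0$ so small that $\re\cL'$ does not vanish on $|E-E_0|\le3\delta_0$.

If $\cL'(E_0)<0$, then $\im(\Theta_B-\Theta_A)>0$ below the real axis. The left-hand side of \eqref{deep} is $\cO(h)$, and there is no root.

If $\cL'(E_0)>0$, we write \eqref{deep} as
$$
f(E):=\Theta_B-\Theta_A+\frac1{2i}\log\tau-\frac1{2i}\log(1+w)=\big(m+\tfrac12\big)\pi,\qquad m\in\Z .
$$
Since $hf'=\cL'+\cO(h+h|w'|)$ has positive real part, there is at most one root for each $m$. A root in $\cD^-$ satisfies $\cL(E)=m\pi h+\cO(h|\log h|)$. It is therefore at distance $o(1)$ from the real axis, and $\tilde s_m$ exists.

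Conversely, let $\widehat E$ be the expression for $\widetilde E_m$ in the statement, without its remainder. On $|E-\widehat E|\le h$ we have $|w|+h|w'|=o(1)$, and thus $hf'=\cL'(\tilde s_m)+o(1)$. Taylor's formula at $\tilde s_m$ gives $f(\widehat E)=(m+\frac12)\pi+o(1)$. By Rouch\'e's theorem there is a root $\widehat E+o(h)$.
\end{proof}

\begin{thebibliography}{FMW3}

\bibitem[As]{As} S. Ashida, \emph{Molecular predissociation resonances below an energy level crossing}, arXiv:1707.07963.

\bibitem[AFH1]{AFH1} M. Assal, S. Fujii\'e, K. Higuchi, \emph{Semiclassical resonance asymptotics for systems with degenerate crossings of classical trajectories}, Int. Math. Res. Not. 2024, no. 8, 6879--6905.

\bibitem[AFH2]{AFH2} M. Assal, S. Fujii\'e, K. Higuchi, \emph{Transition of the semiclassical resonance widths across a tangential crossing energy-level}, arXiv:2402.19219.

\bibitem[BaCh]{BaCh} A. D. Bandrauk, M. S. Child, \emph{Analytic predissociation linewidths from scattering theory}, Mol. Phys. 19 (1970), 95--111.

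\bibitem[Ch]{Ch} M. S. Child, \emph{Diatomic predissociation line widths}, Report WIS-TCI-416, University of Wisconsin, 1971.

\bibitem[CdV]{CdV} Y. Colin de Verdi\`ere, \emph{Bohr--Sommerfeld phases for avoided crossings}, arXiv:1103.1507.

\bibitem[CLP]{CLP} Y. Colin de Verdi\`ere, M. Lombardi, J. Pollet, \emph{The microlocal Landau--Zener formula}, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 71 (1999), 95--127.

\bibitem[Co]{Co} W. A. Coppel, \emph{Dichotomies in Stability Theory}, Lecture Notes in Math. 629, Springer, 1978.

\bibitem[FMW1]{FMW1} S. Fujii\'e, A. Martinez, T. Watanabe, \emph{Molecular predissociation resonances near an energy-level crossing I: Elliptic interaction}, J. Differential Equations 260 (2016); arXiv:1506.01785.

\bibitem[FMW2]{FMW2} S. Fujii\'e, A. Martinez, T. Watanabe, \emph{Molecular predissociation resonances near an energy-level crossing II: Vector field interaction}, J. Differential Equations 262 (2017); arXiv:1607.00778.

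\bibitem[FMW3]{FMW3} S. Fujii\'e, A. Martinez, T. Watanabe, \emph{Widths of resonances above an energy-level crossing}, J. Funct. Anal. 280 (2021); arXiv:1904.12511.

\bibitem[GR]{GR} I. S. Gradshteyn, I. M. Ryzhik, \emph{Table of Integrals, Series, and Products}, 7th ed., Academic Press, 2007.

\bibitem[Hi]{Hi} K. Higuchi, \emph{R\'esonances semiclassiques engendr\'ees par des croisements de trajectoires classiques}, arXiv:2108.03420.

\bibitem[Le]{Le} A. Leclerc, D. Viennot, G. Jolicard, R. Lefebvre, O. Atabek, \emph{Controlling vibrational cooling with zero-width resonances: an adiabatic Floquet approach}, arXiv:1607.07371.

\bibitem[Lo]{Lo} V. Louatron, \emph{Semiclassical resonances for matrix Schr\"odinger operators with vanishing interactions at crossings of classical trajectories}, arXiv:2306.02350.

\bibitem[Nei]{Nei} A. I. Neishtadt, \emph{The separation of motions in systems with rapidly rotating phase}, J. Appl. Math. Mech. 48 (1984), 133--139.

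\bibitem[Nen]{Nen} G. Nenciu, \emph{Linear adiabatic theory. Exponential estimates}, Comm. Math. Phys. 152 (1993), 479--496.

\bibitem[NIST]{NIST} F. W. J. Olver et al. (eds.), \emph{NIST Handbook of Mathematical Functions}, Cambridge University Press, 2010.

\bibitem[Wa]{Wa} W. Wasow, \emph{Linear Turning Point Theory}, Springer, 1985.

\end{thebibliography}

\end{document}
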